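\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\step}[1]{\par\medskip\noindent\fbox{\textbf{Step #1}}\ \ }

\title[Linear disjointness of CM division fields]{Linear disjointness of division fields of elliptic curves with complex multiplication: an elementary proof}
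\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campagna and Pengo proved that, for an elliptic curve with complex multiplication over a number field containing the CM field, entanglement among the $p^\infty$-division fields is confined to an explicit finite set of primes. We give a short proof of their theorem, for all orders and with the same set of primes. It rests on an elliptic analogue of the identity $\prod_{\zeta^n=1,\,\zeta\neq1}(1-\zeta)=n$ and treats split and inert primes together. It needs no formal groups, no reduction of endomorphisms and no class field theory.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $F\subseteq\Qbar\subseteq\CC$ and an elliptic curve $E_{/F}$. For each prime $p$, the coordinates of the points of $p$-power order generate a Galois extension $F\subseteq F(E[p^\infty])$. Together these fields generate $F(E_\tors)$, so restriction gives an injective map
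\begin{equation}\label{eq:restriction}
\Gal(F(E_\tors)/F)\hookrightarrow\prod_p\Gal(F(E[p^\infty])/F).
\end{equation}
The fields $F(E[p^\infty])$ are \emph{linearly disjoint} over $F$ if this map is onto, and \emph{entangled} if it is not. Knowing the entanglement is what allows one to recover the Galois action on $E_\tors$ from its $p$-adic components.

When $E$ has complex multiplication (CM), the main theorem of Campagna and Pengo \cite[Theorem~1.1]{CP} bounds the set of primes that can be involved. For a set of primes $S$, we write $F(E[S^\infty])$ for the compositum of the fields $F(E[p^\infty])$ with $p\in S$.

\begin{theorem}[Campagna--Pengo]\label{thm:main}
Suppose that $E_{/F}$ has complex multiplication by an order $\cO$ of conductor $\ff_\cO=\lvert\cO_K:\cO\rvert$ in an imaginary quadratic field $K\subseteq F$. Let $\Delta_F$ be the discriminant of $F$ and $\ff_E\subseteq\cO_F$ the conductor of $E$, and put $B_E:=\ff_\cO\,\Delta_F\,N_{F/\Q}(\ff_E)$. If $S$ is a finite set of primes containing all the prime divisors of $B_E$, then restriction is an isomorphism
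\begin{equation}\label{eq:main}
\Gal(F(E_\tors)/F)\xrightarrow{\ \sim\ }\Gal(F(E[S^\infty])/F)\times\prod_{p\notin S}\Gal(F(E[p^\infty])/F).
\end{equation}
\end{theorem}

The difficulty is to show that the inertia groups above a prime $p\notin S$ act on $E[p^\infty]$ through large groups. We know of two earlier methods for this. The first, used in \cite{CP} and before that in \cite{CW,dS}, lets $\cO$ act on the formal group of $E$. It then appeals either to Lubin--Tate theory or to Deuring's description of the ordinary and supersingular primes. The second reads off the action of inertia from the main theorem of complex multiplication and class field theory (see \cite[\S~7]{ST}, \cite[\S~4.5]{Serre} and \cite{Lombardo}). That deduction is short, but the work is then done by the theorems quoted. The second method also gives the index formula of \cite{CP2}, which Lozano-Robledo and York \cite{LY} have recently used to compute adelic images over $\Q$.

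The aim of this note is to prove Theorem~\ref{thm:main} with neither of these theories. Given a valuation $v$ at which $E$ has good reduction, we assign the positive weight $v(x/y)$ to each non-zero torsion point $(x,y)$ which reduces to the origin. Evaluating one identity between rational functions shows that the weights in the kernel of $\alpha\in\cO$ add up to $v(\alpha)$. This is Lemma~\ref{lem:weights}, proved in Section~\ref{sec:torsion} after recalling the textbook facts that we need. If $v(p)=1$, the points of exact order $p^n$ thus have total weight one. Since the weight of an orbit of inertia is an integer, those which reduce to the origin form a single orbit. In Section~\ref{sec:inertia} we deduce from this the image of inertia, and then Theorem~\ref{thm:main}. Remarks~\ref{rmk:weights} and~\ref{rmk:inertia} say more precisely what we owe to earlier work.

\section{Torsion points and their reductions}\label{sec:torsion}

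From now on $E$, $F$, $K$ and $\cO$ are as in Theorem~\ref{thm:main}, and $G_F:=\Gal(\Qbar/F)$.

\subsection{Torsion points of CM elliptic curves}\label{sec:module}

Write $E(\CC)\cong\CC/\Lambda$ for a lattice $\Lambda\subseteq K$, and let $\alpha\in\cO$ act on $E$ as multiplication by $\alpha$ on $\CC/\Lambda$. We denote the kernel of this endomorphism by $E[\alpha]$. Since $K\subseteq F$, all endomorphisms of $E$ are defined over $F$ \cite[Chapter~II, Theorem~2.2]{ATAEC}, so $G_F$ acts $\cO$-linearly on $E_\tors\cong K/\Lambda$.

Let $p\nmid\ff_\cO$ be a prime. Then $\cO\otimes\Z_p=\prod_{\fp\mid p}\cO_\fp$, where $\fp$ runs over the primes of $K$ above $p$ and $\cO_\fp$ is the valuation ring of the completion $K_\fp$. As these rings are principal, $\Lambda\otimes\Z_p$ is free of rank one over their product. Therefore
\[
E[p^\infty]=\bigoplus_{\fp\mid p}M_\fp\qquad\text{with}\qquad M_\fp\cong K_\fp/\cO_\fp,
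\]
and $G_F$ acts on $M_\fp$ through a continuous character $\rho_\fp\colon G_F\to\cO_\fp^\times$.

We write $E_\tors=M_\fp\oplus M'_\fp$, where $M'_\fp$ is the sum of the prime-to-$p$ torsion and of the summand $M_\fq$ at the other prime $\fq\mid p$, if there is one. Every point of $M'_\fp$ is killed by some $\alpha\in\cO\setminus\fp$. Indeed, one can take an integer prime to $p$, multiplied if necessary by a power of an element of $\ff_\cO\,\fq\setminus\fp$.

\subsection{The kernel of reduction}\label{sec:reduction}

Let $\fP$ be a prime of $F$, of residue characteristic $p$, at which $E$ has good reduction. Extend the $\fP$-adic valuation to a valuation $v$ of $\Qbar$, normalised by $v(F^\times)=\Z$. Its inertia group $I\subseteq G_F$ is compact, preserves $v$ and acts trivially on the residue field. Every element of $\Qbar^\times$ fixed by $I$ has valuation in $\Z$ (see \cite[Chapter~II, \S~9]{Neukirch}).

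Choose a Weierstrass equation for $E_{/F}$, with coordinates $x$ and $y$, whose coefficients are $v$-integral and whose discriminant is a $v$-unit. Reduction is a group homomorphism, and it is injective on the torsion of order prime to $p$ \cite[Chapter~VII, Propositions~2.1 and~3.1]{AEC}. We need this injectivity only on $E[\ell]$ for an odd prime $\ell\neq p$. There it holds simply because the $\ell$-th division polynomial has integral coefficients and leading coefficient $\ell$, and so has integral roots.

Let $C\subseteq E_\tors$ be the subgroup of torsion points which reduce to the origin. Since $P$ and $\sigma P$ have the same reduction for $\sigma\in I$, we have
\begin{equation}\label{eq:inertia}
(\sigma-1)E_\tors\subseteq C\qquad\text{for all }\sigma\in I.
\end{equation}
A non-zero torsion point $P$ lies in $C$ exactly when $v(x(P))<0$, and the Weierstrass equation then gives $2v(y(P))=3v(x(P))$. We define the \emph{weight} of such a point as
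\[
w(P):=v\bigl(x(P)/y(P)\bigr)=-\tfrac12\,v(x(P))>0,
\]
and we give weight zero to all other torsion points, including the origin. For torsion points $P$ and $Q\neq0$ we have
\begin{equation}\label{eq:difference}
v\bigl(x(P)-x(Q)\bigr)=-2w(Q)\qquad\text{if }P,\ P+Q,\ P-Q\notin C.
\end{equation}
Indeed, if $Q\in C$ then $v(x(Q))<0\leq v(x(P))$. If $Q\notin C$, then $P$ and $Q$ reduce to affine points which are neither equal nor opposite, and which thus have distinct $x$-coordinates.

\begin{lemma}\label{lem:weights}
For every non-zero $\alpha\in\cO$ we have $\displaystyle\sum_{Q\in E[\alpha]}w(Q)=v(\alpha)$.
\end{lemma}

\begin{proof}
Put $d:=\lvert E[\alpha]\rvert$, choose a prime $\ell\nmid2pd$, and let $A,B$ be a basis of $E[\ell]$. As functions of $Z\in E$,
\begin{equation}\label{eq:identity}
\alpha^2\bigl(x(\alpha Z)-x(\alpha A)\bigr)\prod_{\substack{Q\in E[\alpha]\\ Q\neq0}}\bigl(x(Z)-x(Q)\bigr)=\prod_{Q\in E[\alpha]}\bigl(x(Z)-x(A+Q)\bigr).
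\end{equation}
To see this, recall that $x-x(P)$ has divisor $(P)+(-P)-2(0)$. Hence both sides have divisor $\sum_{Q\in E[\alpha]}\bigl((A+Q)+(-A-Q)\bigr)-2d\,(0)$. Moreover, both are asymptotic to $x(Z)^d$ as $Z\to0$ in $\CC/\Lambda$, because $x$ has a double pole at the origin.

Now set $Z=B$. For all $Q\in E[\alpha]$, the points
\[
\alpha A,\quad\alpha B,\quad\alpha B\pm\alpha A,\quad B,\quad B\pm Q,\quad A+Q,\quad B\pm(A+Q)
\]
have order divisible by $\ell$, so none of them lies in $C$. By \eqref{eq:difference}, the factors $x(\alpha B)-x(\alpha A)$ and $x(B)-x(A+Q)$ are units, while $x(B)-x(Q)$ has valuation $-2w(Q)$. Taking valuations in \eqref{eq:identity} gives $2v(\alpha)-2\sum_Qw(Q)=0$.
\end{proof}

\begin{remark}\label{rmk:weights}
The ingredients of this lemma are classical. Identity \eqref{eq:identity} is a transformation formula for the Weierstrass $\wp$-function, and applying \eqref{eq:difference} at auxiliary torsion points is a standard device in the theory of elliptic units (see \cite[Chapter~II, \S~2]{dS} and \cite[\S~7]{Rubin}). The lemma itself expresses the behaviour of N\'eron's local height under an isogeny. It amounts to saying that $\alpha^2\prod_{Q\neq0}(X-x(Q))$ is integral and non-zero modulo $v$. For $\alpha\in\Z$ this polynomial is the square of the usual division polynomial; see \cite[Appendix~I]{MT} and \cite{Stange} for division polynomials of other isogenies.
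\end{remark}

\section{Division fields: inertia and linear disjointness}\label{sec:inertia}

We now determine how inertia acts on the whole of $E_\tors$ at the primes not dividing $B_E$.

\begin{proposition}\label{prop:inertia}
Let $\fp$ be a prime of $K$ above a prime $p\nmid B_E$, and let $I\subseteq G_F$ be the inertia group of a valuation $v$ of $\Qbar$ above $\fp$. Then $I$ acts trivially on $M'_\fp$, and $\rho_\fp(I)=\cO_\fp^\times$.
\end{proposition}

\begin{proof}
As $p\nmid\ff_\cO\,N_{F/\Q}(\ff_E)$, we are in the setting of Section~\ref{sec:torsion}, whose notation we keep. As $p\nmid\Delta_F$, we have $v(p)=1$.

\step{1} \emph{The group $I$ acts trivially on $M'_\fp$.} A point $P\in M'_\fp$ is killed by some $\alpha\in\cO$ with $v(\alpha)=0$. Non-zero points of $C$ have positive weight, so Lemma~\ref{lem:weights} gives $E[\alpha]\cap C=0$. For $\sigma\in I$, the point $\sigma P-P$ lies in this intersection by \eqref{eq:inertia}.

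\step{2} \emph{For every $n\geq1$, the set $X_n$ of points of $C$ of exact order $p^n$ is a single $I$-orbit.} Lemma~\ref{lem:weights}, applied to $p^n$ and to $p^{n-1}$, shows that
\[
\sum_{P\in X_n}w(P)=v(p^n)-v(p^{n-1})=1.
\]
The total weight of an $I$-orbit $\Omega\subseteq X_n$ is positive. It is also an integer, being the valuation of the element $\prod_{P\in\Omega}x(P)/y(P)$, which is fixed by $I$. Hence there is exactly one orbit.

\step{3} \emph{We have $\rho_\fp(I)=\cO_\fp^\times$.} The orbit $X_2$ contains two distinct points $\pm P$, so some $\sigma\in I$ acts non-trivially on $E_\tors$. By Step~1 this forces $\rho_\fp(\sigma)\neq1$. Multiplication by the non-zero scalar $\rho_\fp(\sigma)-1$ is surjective on $M_\fp\cong K_\fp/\cO_\fp$, so \eqref{eq:inertia} gives
\[
M_\fp=(\sigma-1)M_\fp\subseteq C.
\]
Thus, for all $u\in\cO_\fp^\times$ and $n\geq1$, the classes of $1/p^n$ and $u/p^n$ in $M_\fp$ both belong to $X_n$. By Step~2, some $\tau\in I$ sends the first to the second, which means that $\rho_\fp(\tau)\equiv u\bmod p^n$. The compact group $\rho_\fp(I)$ is therefore dense in $\cO_\fp^\times$, hence equal to it.
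\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $G:=\Gal(F(E_\tors)/F)$, $G_S:=\Gal(F(E[S^\infty])/F)$ and $U:=\prod_{p\notin S}\prod_{\fp\mid p}\cO_\fp^\times$. Restriction and the characters $\rho_\fp$ give inclusions
\[
G\ \subseteq\ G_S\times\prod_{p\notin S}\Gal(F(E[p^\infty])/F)\ \subseteq\ G_S\times U.
\]
By Proposition~\ref{prop:inertia}, each factor $\cO_\fp^\times$ of $\{1\}\times U$ is the image of an inertia group, and so lies in $G$. These factors generate a dense subgroup of $\{1\}\times U$, and $G$ is compact, so $G\supseteq\{1\}\times U$. Since $G$ also surjects onto $G_S$, both inclusions are equalities.
\end{proof}

\begin{remark}\label{rmk:inertia}
The statement of Proposition~\ref{prop:inertia} is not new, and neither is the idea of separating division fields by their ramification. The proposition corresponds to \cite[Propositions~3.2 and~3.3]{CP}, and versions for maximal orders appear in \cite[Lemma~5]{CW}, \cite[Chapter~II, \S~1]{dS} and \cite[\S~5]{Rubin}. Step~2 is Eisenstein's irreducibility argument, phrased in terms of orbits. Eisenstein himself applied it to the lemniscate (see \cite{CH}). The closest precedent that we know is due to Smith \cite[\S~3]{Smith}. For a curve with supersingular reduction, he sums the valuations of the $x$-coordinates of the points of order $p^n$, and notes that Eisenstein's criterion gives total ramification without the formal group.

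What we have not found in the literature is the way in which Steps~1 and~3 make this count sufficient at every prime $p\nmid B_E$. Lemma~\ref{lem:weights} takes the place of the formal group, of Streng's integrality theorem and of the valuation estimates in \cite[\S~2]{CP}. The equality $M_\fp=(\sigma-1)M_\fp$ takes the place of Deuring's criterion and of the separate analysis of split and inert primes. At no point do we need to know whether the reduction of $E$ is ordinary or supersingular.
\end{remark}

\begin{remark}\label{rmk:sharper}
The same argument gives \eqref{eq:main} under a weaker hypothesis, which can also be reached through class field theory. It suffices that above each prime of $K$ with residue characteristic outside $S$ there is \emph{one} prime of $F$ which is unramified \emph{over $K$} and at which $E$ has good reduction.

To see this, replace $E$ by its quotient by the subgroup killed by the ideal $\ff_\cO\cO_K\subseteq\cO$. The new curve has complex multiplication by $\cO_K$. Being $F$-isogenous to $E$, it has the same $p^\infty$-division fields and the same primes of good reduction \cite[Chapter~VII, Corollary~7.2]{AEC}. Take $v$ above the given prime of $F$, and choose $\pi\in\cO_K$ with $v(\pi)=1$. The three steps now apply with $\pi^n$ in place of $p^n$ and with $X_n:=C\cap(E[\pi^n]\setminus E[\pi^{n-1}])$. In Step~3 one replaces $X_2$ by any $X_n\not\subseteq E[2]$, which exists because the sets $X_n$ are non-empty and disjoint.
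\end{remark}

\end{document}
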